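\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pt}{\partial_t}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short construction of a $C^2$-counterexample]{A short construction
of a $C^2$-counterexample to the Hamiltonian Seifert conjecture in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ginzburg and G\"urel that an ellipsoid
in $\R^4$ can be deformed, by a $C^0$-small isotopy, into a $C^2$-smooth
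hypersurface without closed characteristics. The Hamiltonian behind the
deformation is a single explicit series. The resulting embedding is in fact of
class $C^{2,1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Must every compact regular energy level in $\R^{2n}$ carry a periodic orbit?
This question is known as the Hamiltonian Seifert conjecture. Ginzburg and
G\"urel, \cite{GG1,GG2}, showed that for $C^2$-smooth Hamiltonians on $\R^4$ the
answer is negative. The purpose of this paper is to give a simpler proof of
their theorem.

In higher dimensions there are $C^\infty$-smooth counterexamples. They are due
to Ginzburg, \cite{Gi1}, and Herman, \cite{He}, for $2n\geq 8$, and to Ginzburg,
\cite{Gi2}, for $2n=6$. Simpler constructions were later found by Kerman,
\cite{Ke}, and by Geiges, R\"ottgen and Zehmisch, \cite{GRZ}, but these also
require $2n\geq 6$. For general flows on $S^3$, the Seifert conjecture was
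disproved by Schweitzer, \cite{Sc}, in the class $C^1$ and by K. Kuperberg,
\cite{KuK}, in the class $C^\infty$. Schweitzer's example is built around a
Denjoy flow on the torus. So are its volume-preserving version, due to
G. Kuperberg, \cite{KuG}, the Hamiltonian version in \cite{GG2}, and the example
below.

Most of \cite{GG2} is spent on finding a $C^2$-Hamiltonian which generates a
Denjoy flow on an invariant set and is monotone in one of the variables. This is
done there by taking a Denjoy field $\py+h\px$ of nearly optimal smoothness,
proving that $\int(\px h)^2\,dx$ is $C^2$, extending $h$ off the torus by
averaging, and adding two correction terms which restore monotonicity. We
replace all of these steps by one formula, \eqref{eq:H}. It expresses the
Hamiltonian, up to terms independent of $x$, as a convex combination of smooth
functions which are non-decreasing in $x$. Monotonicity is then automatic, and
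$C^2$-smoothness follows from the Leibniz rule.

\section{Main Results}
\label{sec:main}

We use coordinates $(z,u,w)$ on $\R^4$, where $z=(z_1,z_2)$, and the symplectic
form
$$
\sigma=dz_1\wedge dz_2+dw\wedge du .
$$
On a $C^2$-smooth hypersurface, the kernel of $\sigma$ is a $C^1$-smooth line
field. Its maximal integral curves are called \emph{characteristics}. An
ellipsoid $\{|z|^2/b_1+(u^2+w^2)/b_2=1\}$ is \emph{irrational} if $b_1/b_2$ is
irrational. Such an ellipsoid has exactly two closed characteristics.

\begin{Theorem}[Ginzburg--G\"urel]
\label{thm:main}
Let $E\cong S^3$ be an irrational ellipsoid. Arbitrarily $C^0$-close to the
inclusion $E\hookrightarrow\R^4$ there is a $C^2$-embedding which is
$C^2$-isotopic to the inclusion and whose image $E'$ has no closed
characteristics.
\end{Theorem}

In terms of Hamiltonians, this reads as follows.

\begin{Theorem}[Ginzburg--G\"urel]
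\label{thm:main2}
The hypersurface $E'$ is a regular level $\{F=1\}$ of a proper $C^2$-function
$F\colon\R^4\to\R$. No orbit of the Hamiltonian flow of $F$ on this level is
periodic.
\end{Theorem}

Indeed, $E'$ bounds a compact domain. To obtain $F-1$, patch together by a
partition of unity the constant $-1$ inside, the function $1+\|\cdot\|^2$
outside, and finitely many local defining functions of $E'$ which are negative
on the inner side.

\begin{Remark}
\label{rmk:holder}
Ginzburg and G\"urel expected their example to be $C^{2+\alpha}$-smooth; see
\cite[Section 2]{GG1}. For the embedding constructed here, the second
derivatives are H\"older continuous with exponent $1/3$. This is proved at the
end of Section \ref{sec:smooth}.
\end{Remark}

The general scheme of the proof is that of \cite{GG2}: each closed
characteristic of $E$ is broken by a plug which is the graph of a multi-valued
Hamiltonian. Plugs and their doubling by reflection go back to Wilson,
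\cite{Wi}, and the use of a punctured torus to Schweitzer, \cite{Sc}. From
G. Kuperberg, \cite{KuG}, we borrow the description of a Denjoy flow by strips
whose widths form a telescoping series, with a rescaled bump function in each
strip. Lemma \ref{lemma:box} is a variant of a lemma of Guth,
\cite[Lemma 3.1]{Gu}.

The main new ingredient is the series \eqref{eq:H}. Two further observations
shorten the argument. Aperiodicity follows from the fact that a curve of
rational slope must cross a curve of irrational slope, so no Denjoy theory is
needed. Also, in contrast with \cite{GG2}, the perturbation of the Hamiltonian
need not be $C^0$-small, because the plug can be made thin instead.

We use two classical theorems without proof.
\begin{itemize}
\item \emph{Darboux's theorem}, \cite[\S 43]{Ar}: every point of a smooth
hypersurface in $(\R^4,\sigma)$ is the origin of a symplectic chart in which the
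hypersurface is $\{w=0\}$.
\item \emph{Moser's theorem for manifolds with boundary}, \cite{Mo,Ba}: on a
compact connected oriented surface with boundary, two positive area forms with
the same integral are related by a diffeomorphism.
\end{itemize}

In Section \ref{sec:embedding} we reduce Theorem \ref{thm:main} to the existence
of a function with four properties. This function is written down in Section
\ref{sec:k}, and its smoothness is checked in Section \ref{sec:smooth}.

\section{Proof of Theorem \ref{thm:main}: The Symplectic Embedding}
\label{sec:embedding}

Throughout, ``smooth'' means $C^\infty$. Let $T^2=\R^2/\Z^2$; we identify
functions on $T^2$ with periodic functions on $\R^2$. The form $\sigma$ descends
to $T^2\times\R^2$. The characteristics of $\{w=0\}$ are parallel to the
$u$-axis, and we call this direction vertical.

A \emph{punctured torus} $\Sigma$ is the complement of a small open round disc
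in $T^2$. Given $\Sigma$ and positive numbers $C$ and $\eps$, set
$$
U=\Sigma\times[-2\eps,2\eps]\times[-C,C],\qquad P=U\cap\{w=0\}.
$$
The \emph{bottom} and the \emph{top} of $P$ are its faces $u=-2\eps$ and
$u=2\eps$. By a \emph{plug} we mean a $C^2$-embedding $J\colon P\to U$ with the
following properties.

\begin{enumerate}
\item[P1.] \emph{Isotopy}: $J$ is joined to the inclusion by a $C^2$-isotopy of
embeddings $P\to U$ which is stationary near $\p P$.
\item[P2.] \emph{Aperiodicity}: $J(P)$ has no closed characteristics.
\item[P3.] \emph{Trapping}: the characteristic of $J(P)$ starting at some point
$q$ of the bottom has no second end point.
\item[P4.] \emph{Matched ends}: if a characteristic of $J(P)$ has two end
points, they are $(z,-2\eps,0)$ and $(z,2\eps,0)$ for some $z\in\Sigma$.
\end{enumerate}

\begin{Theorem}
\label{thm:plug}
For a suitable choice of $\Sigma$ and $C$, a plug exists for every sufficiently
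small $\eps>0$.
\end{Theorem}

The next lemma places the plug in $\R^4$.

\begin{Lemma}
\label{lemma:box}
Let $\Sigma$ and $C$ be arbitrary. For every sufficiently small $\eps>0$, there
is a smooth symplectic embedding $\Psi\colon U\to\R^4$ which preserves the
coordinate $w$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps$ so small that both $J$ and $\Psi$ exist. Choose points $q_1$ and
$q_2$, one on each closed characteristic of $E$. Let $\kappa_1$ and $\kappa_2$
be symplectic embeddings of a small ball about $0\in\R^4$, with disjoint images,
such that $\kappa_i(0)=q_i$ and $\kappa_i^{-1}(E)=\{w=0\}$. For a small
$\lambda>0$, set
$$
\Psi_i=\kappa_i\circ\big(\lambda(\Psi-\Psi(q))\big)\colon U\to\R^4 .
$$
Then $\Psi_i(q)=q_i$ and $\Psi_i^{-1}(E)=P$. Since
$\Psi_i^*\sigma=\lambda^2\sigma$, the map $\Psi_i$ preserves characteristics.

Define a map $E\to\R^4$ to be $\Psi_iJ\Psi_i^{-1}$ on $\Psi_i(P)$, $i=1,2$, and
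the inclusion elsewhere. By (P1), this is a $C^2$-embedding, $C^2$-isotopic to
the inclusion. It moves points only within the sets $\Psi_i(U)$, whose diameters
tend to zero with $\lambda$.

Suppose that its image has a closed characteristic $\gamma$. By (P2), $\gamma$
is not contained in either plug. Hence it meets the plugs in finitely many arcs,
possibly none, each of which is a characteristic of a plug with two end points.
By (P4), each arc can be replaced by the vertical segment with the same ends.
The result is a closed characteristic of $E$, and so it passes through $q_1$ or
$q_2$. This point lies on the bottom of a plug and is therefore an end point of
one of the arcs. This contradicts (P3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:box}]
Let $\Sigma'$ be a punctured torus containing $\Sigma$ in its interior. It is
diffeomorphic to a disc with two untwisted bands attached along interlaced pairs
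of arcs. Draw the disc and the bands in the plane, with the bands crossing once,
and raise one band over the other at the crossing. This gives an embedding
$(\iota,f)\colon\Sigma'\to\R^2\times\R$ such that $\iota$ is an immersion.

Set $\omega=dz_1\wedge dz_2$. After composing $\iota$ with a linear map,
$\iota^*\omega$ and $\omega$ give $\Sigma'$ the same orientation and area. By
Moser's theorem, we may then assume that $\iota^*\omega=\omega$.

Define a vector field $X$ on $\Sigma'$ by $i_X\omega=-df$. Its local flow
$\phi^w$ preserves $\omega$ and $f$. Multiplying $f$ by a small positive
constant, we ensure that $\phi^w$ is defined on $\Sigma$ for $|w|\leq C$. Set
$$
\Psi(z,u,w)=\big(\iota(\phi^w(z)),\,u+f(z),\,w\big).
$$
Then
$$
\Psi^*\sigma=(\omega+dw\wedge i_X\omega)+dw\wedge(du+df)=\sigma .
$$
In particular, $\Psi$ is an immersion. It is injective on the compact set
$\Sigma\times\{0\}\times[-C,C]$, where it equals
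$\big((\iota,f)(\phi^w(z)),w\big)$. Hence it embeds a neighborhood of this set.
\end{proof}

We now turn to the plug. To a $C^2$-function $k(t,x,y)$, with $(x,y)\in T^2$, we
associate the vector field
$$
v=(1+\px k)\,\pt-(\pt k)\,\px+\py .
$$
Its integral curves solve Hamilton's equations for the multi-valued Hamiltonian
$x+k$, with $y$ as time. Fix an irrational number $\alpha$.

\begin{Proposition}
\label{prop:k}
There are constants $r\in(0,1/4)$ and $C>0$ such that for every
$\eps\in(0,r/2]$ some $C^2$-function $k\colon\R\times T^2\to\R$ satisfies the
following conditions:
\begin{enumerate}
\item[K1.] $1+\px k\geq 0$ everywhere;
\item[K2.] $1+\px k>0$ at all points $(t,c(y),y)$, where $c\colon\R\to\R$ is a
continuous function with $c(y)-\alpha y$ bounded;
\item[K3.] some integral curve of $v$ stays in $\{t=0\}$ for all time;
\item[K4.] $|k|\leq C$, and $k=0$ whenever $|t|\geq\eps/2$ or
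$(x,y)\in[-r,r]^2$.
\end{enumerate}
\end{Proposition}

This proposition is proved in Section \ref{sec:k}.

\begin{proof}[Proof of Theorem \ref{thm:plug}]
Let $r$, $C$, $\eps$ and $k$ be as in Proposition \ref{prop:k}. The field $v$ is
$C^1$ and equals $\pt+\py$ for $|t|\geq\eps/2$, so it has a complete flow
$\varphi^s$. By (K1), $t$ is non-decreasing along the flow.

\smallskip
\emph{Step 1: The field $v$ has no periodic orbits.}
Along a periodic orbit $t$ is constant, and so $1+\px k=0$. Since $\dot y=1$,
the orbit lifts to a curve $x=x(y)$, $y\in\R$, with $x(y)-\theta y$ bounded for
some rational $\theta$. As $\theta\neq\alpha$, the difference $x(y)-c(y)$
changes sign. At a point where it vanishes, we get a contradiction with (K2).

\smallskip
\emph{Step 2: The field $v$ has a trapped orbit.}
The sets $Z_s=\varphi^{-s}(\{t\leq0\})$, $s\geq0$, are closed and connected, and
they decrease as $s$ grows. Each $Z_s$ contains the curve from (K3) and all
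points with $t\leq-\eps-s$. Hence it meets the torus $\{t=-\eps\}$. By
compactness, some point of this torus lies in every $Z_s$. The orbit of this
point never leaves $\{t\leq0\}$.

\smallskip
\emph{Step 3: The lower half of the plug.}
For $\tau\in[0,1]$, define
$$
j_\tau\colon[-\eps,\eps]\times T^2\to T^2\times[-2\eps,0]\times[-C,C]
$$
by
$$
j_\tau(t,x,y)=(z_1,z_2,u,w)=(x+\tau k,\ y-t,\ t-\eps,\ \tau k).
$$
This is a $C^2$-embedding, because it has the smooth left inverse
$(t,x,y)=(u+\eps,\,z_1-w,\,z_2+u+\eps)$. The map $j_0$ is a diffeomorphism onto
$T^2\times[-2\eps,0]\times\{0\}$, and $j_\tau=j_0$ near $t=\pm\eps$. We have
$$
j_1^*\sigma=d(x+k)\wedge(dy-dt)+dk\wedge dt=dt\wedge dx+d(x+k)\wedge dy,
$$
and the contraction of this form with $v$ is zero. Thus $j_1$ takes orbits of
$v$ to characteristics.

\smallskip
\emph{Step 4: Reflection.}
The involution $\rho(z,u,w)=(z,-u,-w)$ preserves $\sigma$. Define embeddings
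$J_\tau$ of $T^2\times[-2\eps,2\eps]\times\{0\}$ by
$$
J_\tau=j_\tau j_0^{-1}\ \text{ for }u\leq0,\qquad
J_\tau=\rho\, j_\tau j_0^{-1}\rho\ \text{ for }u\geq0 .
$$
They agree with the inclusion near $u=0$ and near $u=\pm2\eps$.

Consider the image of $J_1$. Since $t$ is monotone along $v$, a characteristic
of its lower half meets each of the levels $u=-2\eps$ and $u=0$ at most once. A
characteristic of the whole image is therefore of one of two types. If it misses
$\{u=0\}$, it lies in one half, has at most one end point, and is not closed by
Step 1. Otherwise it crosses $\{u=0\}$ exactly once and is $\rho$-invariant. In
this case it is again not closed, and its end points, if any, are exchanged by
$\rho$. This gives (P2) and (P4), and Step 2 gives (P3), so far with $T^2$ in
place of $\Sigma$.

\smallskip
\emph{Step 5: The puncture.}
Let $\Delta\subset T^2$ be the disc $|z|<r/2$. We claim that $k(t,x,y)=0$
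whenever $j_\tau(t,x,y)$ lies over $\Delta$ for some $\tau$. Indeed, for
suitable representatives of $x$ and $y$, we have $|x+\tau k|<r/2$ and
$|y-t|<r/2$. In particular, $|y|<r$. For these $t$ and $y$, the function
$x\mapsto x+\tau k$ is non-decreasing by (K1) and is the identity on $[-r,r]$ by
(K4). Hence $|x|<r$ and $k=0$.

Consequently, $J_\tau$ fixes all points over $\Delta$ and brings no other point
over $\Delta$. Let $\Sigma$ be the complement of the disc $|z|<r/4$. Then
$J_\tau$ restricts to an isotopy $P\to U$ as in (P1). The restriction discards
only vertical characteristics running from $u=-2\eps$ to $u=2\eps$. Hence
(P2)--(P4) persist, and $J=J_1|_P$ is a plug.
\end{proof}

\section{Proof of Proposition \ref{prop:k}}
\label{sec:k}

Condition (K4) will be arranged by a cut-off. The substance of Proposition
\ref{prop:k} is the following statement.

\begin{Proposition}
\label{prop:H}
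There is a $C^2$-function $H\colon[-1,1]\times T^2\to\R$ such that
{\rm(K1)--(K3)} hold with $H$ in place of $k$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop:k}]
Along the curve from (K3) we have $\px H=-1$. Since $H$ is periodic in $x$, it
follows that $\px H>0$ at some point of $\{t=0\}$. Translating $(x,y)$ and
adding a constant to $H$, we may assume that this point is the origin and that
$H$ vanishes there. Choose $R\in(0,1/4)$ so that $\px H>0$ on the square
$Q=\{0\}\times[-2R,2R]^2$. Then $xH(0,x,0)>0$ for $0<|x|\leq2R$. By continuity,
there is $r\in(0,R)$ such that
\begin{equation}
\label{eq:sign}
xH(t,x,y)>0\quad\text{for}\quad |t|\leq r,\quad R\leq|x|\leq2R,\quad
|y|\leq2r .
\end{equation}

Let $\beta\colon\R\to[0,1]$ be a smooth function which equals $1$ on $[-1,1]$,
vanishes outside $(-2,2)$, and satisfies $s\beta'(s)\leq0$. For
$|x|,|y|\leq1/2$, set
$$
\chi(t,x,y)=\beta(4t/\eps)\big(1-\beta(x/R)\beta(y/r)\big).
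$$
This defines a smooth function on $\R\times T^2$. The function $k=\chi H$,
extended by zero, satisfies (K4) with $C=\max|H|$. Next,
$$
1+\px k=(1-\chi)+\chi\,(1+\px H)+H\,\px\chi .
$$
The derivative $\px\chi$ vanishes outside the region in \eqref{eq:sign}, and
$x\,\px\chi\geq0$. Hence the last term is non-negative, and $k$ inherits (K1)
and (K2) from $H$. Finally, the curve from (K3) misses $Q$. Thus $k=H$ near this
curve, and (K3) holds for $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
We will wind an infinite strip of width $l(y)$ around the torus with asymptotic
slope $\alpha$. The function $x+H$ will grow by an amount $p(t,y)>0$ across the
strip. The edge of the strip at $t=0$ will be an orbit because
$\pt p(0,y)=-l'(y)$. For $H$ to be $C^2$, the weight $p$ has to be much smaller
than $l^2$. These two requirements are reconciled by letting $p$ oscillate
in $t$.

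Below, $\jb s=(1+s^2)^{1/2}$, the integer and fractional parts of $s$ are
$\lfloor s\rfloor$ and $\{s\}$, and sums run over $\Z$ unless indicated
otherwise.

\smallskip
\emph{Step 1: The widths and the weights.}
Set
\begin{align*}
l(y)&=c_1\int_y^{y+1}\jb s^{-3/2}\,ds,\\
p(t,y)&=c_2\int_y^{y+1}\jb s^{-7/2}\big(1+\sin(c_3st)\big)\,ds,
\end{align*}
where $c_1^{-1}=\int_\R\jb s^{-3/2}ds$, $c_2^{-1}=\int_\R\jb s^{-7/2}ds$ and
$c_3=3c_1/(2c_2)$. These functions are smooth and positive, and
\begin{equation}
\label{eq:lp}
\sum_n l(y+n)=1,\qquad \sum_n p(t,y+n)=1,\qquad \pt p(0,y)=-l'(y).
\end{equation}
The second identity holds because the sine is odd. The third holds because the
derivative of $\jb s^{-3/2}$ is $-\frac32s\jb s^{-7/2}$. All derivatives of $l$
are $O(\jb y^{-3/2})$, so the first sum can be differentiated term by term, and
$\sum_n l'(y+n)=0$.

\smallskip
\emph{Step 2: The strip.}
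Set
$$
a(y)=\alpha y+\sum_m\{m\alpha\}\,l(y+m).
$$
This series can also be differentiated term by term. The function
$a(y)-\alpha y$ and each of its derivatives are bounded.

For $d=i+n\alpha$ with $i,n\in\Z$, let $I_d(y)\subset\R$ be the open interval
with left end $i+a(y+n)$ and length $l(y+n)$. We claim that
\begin{equation}
\label{eq:order}
I_d(y)\text{ lies to the left of }I_{d'}(y)\quad\text{whenever}\quad d<d'.
\end{equation}
To see this, shift the summation index by $n$ and use \eqref{eq:lp}. The left
end of $I_d(y)$ becomes
$$
\alpha y+d+\sum_m\{m\alpha-d\}\,l(y+m)
=\alpha y+\sum_m\big(m\alpha-\lfloor m\alpha-d\rfloor\big)\,l(y+m).
$$
When $d$ is replaced by $d'>d$, no coefficient in the last sum decreases. The
coefficient with $m=n$ grows by at least $1$, since $n\alpha-d$ is an integer.
Thus the left end moves to the right by at least $l(y+n)$, which proves
\eqref{eq:order}.

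Let $\Omega\subset\R^2$ be the union over $i\in\Z$ of the strips
$\{(x,y)\mid x\in I_i(y)\}$. A point $(x,y+n)$ lies in $\Omega$ exactly when
$x\in I_{i+n\alpha}(y)$ for some $i$. Hence, by \eqref{eq:order},
\begin{equation}
\label{eq:one}
\text{for each }(x,y),\text{ at most one }n\in\Z\text{ satisfies }
(x,y+n)\in\Omega .
\end{equation}

\smallskip
\emph{Step 3: The definition of $H$.}
Fix a smooth function $B$ with $B=0$ on $(-\infty,0]$, $B=1$ on $[1,\infty)$ and
$B'>0$ on $(0,1)$. Define the staircase function
$$
A(x,y)=i+B\left(\frac{x-i-a(y)}{l(y)}\right),\quad\text{where}\quad
i=\lfloor x-a(y)\rfloor .
$$
As a function of $x$, it climbs from $i$ to $i+1$ on $I_i(y)$ and equals $i$
between $I_{i-1}(y)$ and $I_i(y)$. Since $l<1$, the function $A$ is smooth on
$\R^2$. We have $\px A>0$ on $\Omega$, and all derivatives of $A$ vanish off
$\Omega$. The function
$$
e(x,y)=A(x,y)-x+\alpha y
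$$
is bounded and $1$-periodic in $x$. Set
\begin{equation}
\label{eq:H}
H(t,x,y)=-\alpha t+\sum_n p(t,y+n)\,e(x,y+n).
\end{equation}
This function is $1$-periodic in both $x$ and $y$.

\begin{Lemma}
\label{lemma:smooth}
The function $H$ is $C^2$ on $[-1,1]\times T^2$, and the series \eqref{eq:H} can
be differentiated twice term by term.
\end{Lemma}

The lemma is proved in Section \ref{sec:smooth}.

\smallskip
\emph{Step 4: The properties of $H$.}
By \eqref{eq:lp},
\begin{equation}
\label{eq:Hx}
1+\px H=\sum_n p(t,y+n)\,\px A(x,y+n).
\end{equation}
All terms are non-negative, which gives (K1). The term with $n=0$ is positive on
$\Omega$, which gives (K2) with $c=a+l/2$.

For (K3), we show that $y\mapsto(0,a(y),y)$ is an integral curve. Let $n\in\Z$
and $d=\{n\alpha\}=-\lfloor n\alpha\rfloor+n\alpha$. The point $a(y)$ is the
left end of $I_0(y)$, and $d-1<0\leq d$. By \eqref{eq:order}, this point lies in
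the closed interval between $I_{d-1}(y)$ and $I_d(y)$. On that interval
$A(\,\cdot\,,y+n)$ is the constant $-\lfloor n\alpha\rfloor$. Therefore
$$
\px A(a(y),y+n)=0,\qquad e(a(y),y+n)=\{n\alpha\}+\alpha y-a(y).
$$
By the first equality and \eqref{eq:Hx}, the $t$-component of $v$ vanishes along
the curve. By the second equality and \eqref{eq:lp}, its $x$-component is
\begin{align*}
-\pt H(0,a(y),y)
&=\alpha+\sum_n l'(y+n)\big(\{n\alpha\}+\alpha y-a(y)\big)\\
&=\alpha+\sum_n\{n\alpha\}\,l'(y+n)=a'(y).
\end{align*}
This proves (K3).
\end{proof}

\section{Proof of Lemma \ref{lemma:smooth}}
\label{sec:smooth}

Let $\p^\nu$ stand for any partial derivative of order $\nu\geq0$ in $(t,x,y)$.
All estimates are uniform in $|t|\leq1$ and $x\in\R$.

Each differentiation of $\jb s^{-7/2}(1+\sin(c_3st))$ in $s$ or $t$ costs at
most a factor of order $\jb s$. Hence
$$
\p^\nu p=O\big(\jb y^{\nu-7/2}\big).
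$$
Off $\Omega$ we have $\p^\nu e=O(1)$. On the strip $x\in I_i(y)$, the function
$x-i-a(y)$ and its derivatives are bounded. The function $1/l$ and its
derivatives are $O(\jb y^{3/2})$, since $l$ is comparable to $\jb y^{-3/2}$ and
its derivatives are $O(l)$. By the chain rule, $\p^\nu e=O(\jb y^{3\nu/2})$ on
$\Omega$. The Leibniz rule now gives
\begin{equation}
\label{eq:est}
\p^\nu(pe)=
\begin{cases}
O\big(\jb y^{\nu-7/2}\big)&\text{off }\Omega,\\
O\big(\jb y^{(3\nu-7)/2}\big)&\text{on }\Omega .
\end{cases}
\end{equation}
For $\nu\leq2$, these bounds are $O(\jb y^{-3/2})$ and $O(\jb y^{-1/2})$,
respectively. By \eqref{eq:one}, at any given point the second bound is needed
for at most one term of the series \eqref{eq:H}. Thus, for $\nu\leq2$ and
$N\geq1$,
\begin{equation}
\label{eq:tail}
\sum_{|n|>N}\big|\p^\nu(pe)(t,x,y+n)\big|
=O\Big(\sum_{|n|>N}|n|^{-3/2}+N^{-1/2}\Big)=O\big(N^{-1/2}\big),
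\end{equation}
uniformly for $y$ in any bounded interval. The partial sums of \eqref{eq:H} are
smooth, and by \eqref{eq:tail} they converge locally uniformly together with
their first and second derivatives. This proves the lemma, and with it Theorem
\ref{thm:main}. \qed

\begin{proof}[Proof of the assertion in Remark \ref{rmk:holder}]
By \eqref{eq:one} and \eqref{eq:est} with $\nu=3$, the third derivatives of the
partial sum over $|n|\leq N$ are $O(N^{1/2}+N)=O(N)$ for bounded $y$. Combining
this with \eqref{eq:tail}, we see that the values of $\p^2H$ at two points at
distance $\delta\in(0,1]$ differ by $O(N\delta+N^{-1/2})$. For
$N=\lceil\delta^{-2/3}\rceil$ this is $O(\delta^{1/3})$. Hence $H$ is
$C^{2,1/3}$. The other ingredients of the construction are smooth, so the
embedding in Theorem \ref{thm:main} is $C^{2,1/3}$ as well.
\end{proof}

\end{document}
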